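\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\St}{\mathfrak G_{d,k}}
\newcommand{\MSW}{\tilde W}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title[Sharp exponents for $k$-dimensional projections]{Sharp comparison exponents for max-sliced Wasserstein distances with $k$-dimensional projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
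We determine the best H\"older exponent with which the $1$-Wasserstein distance on the unit ball of $\R^d$ is controlled by the largest $1$-Wasserstein distance between $k$-dimensional projections. Up to logarithmic factors, it is the reciprocal of $1+\frac{d(d-k)}{2d-k-1}$. For $k=1$ this is the exponent $\frac2{d+2}$ of Bobkov and G\"otze, shown to be optimal by Niles-Weed and Shkrob. For $2\le k\le d-2$ it is strictly better than the exponents available before. We also find the best exponent when the maximum is replaced by any $L^r$ average. The comparison inequality rests on a bilinear estimate for functions whose spectrum lies near the cone of rank-one matrices.
\end{abstract}

\maketitle

\section{Introduction}
A common way to make optimal transport usable in high dimension is to compare two measures only through their low-dimensional projections. Write $W_p$ for the $p$-Wasserstein distance. For $1\le k<d$, let $\St$ be the set of $k\times d$ matrices with orthonormal rows, and let $\sigma_{d,k}$ be its invariant probability measure. For $1\le r\le\infty$, put
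\begin{equation}
S_{k,r}(\mu,\nu):=\big\|U\mapsto W_1(U_\#\mu,U_\#\nu)\big\|_{L^r(\sigma_{d,k})}.
\end{equation}
The choice $r=1$ gives the \emph{sliced} distance $SW_{1,k}$. The choice $r=\infty$ gives the case $p=1$ of the \emph{max-sliced}, or projection robust, distance \cite{PC19,NWR22}
\[
\MSW_{p,k}(\mu,\nu):=\max_{U\in\St}W_p(U_\#\mu,U_\#\nu).
\]
Projections are contractions, so $S_{k,r}\le W_1$. The information lost by projecting is measured by the exponents $\beta$ for which
\begin{equation}\label{eq:holder}
W_1(\mu,\nu)\le C\,S_{k,r}(\mu,\nu)^\beta\qquad\text{for all }\mu,\nu\in\cP(B_1).
\end{equation}

For projections onto lines these exponents are known. Improving on Bonnotte \cite{Bon13}, Carlier, Figalli, M\'erigot, and Wang \cite{CFMW25} proved that the best one for $SW_{1,1}$ is $\frac1d$. For $\MSW_{1,1}$, Bobkov and G\"otze \cite{BG24} obtained $\frac2{d+2}$, improving on Hahn and Quinto \cite{HQ85}, and the main theorem of Niles-Weed and Shkrob \cite{NWS26} states that this value is optimal. Very recently, Zighem \cite{Zig26} settled the case $k=1$ for all transport orders and all averages. In particular, the best exponent in \eqref{eq:holder} is then the reciprocal of $2+\frac{d-2}{\min\{r,2\}}$.

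Much less is known for $k\ge2$. It is shown in \cite{CFMW25} that $\beta=\frac1{d-k+1}$ is admissible for $SW_{1,k}$, and a H\"older comparison between $W_2$ and $\MSW_{2,k}$ appears in \cite{TM26}. Since $\MSW_{1,k}$ dominates both $\MSW_{1,1}$ and $SW_{1,k}$, it admits the exponent
\begin{equation}\label{eq:old}
\max\Big\{\frac2{d+2},\ \frac1{d-k+1}\Big\},
\end{equation}
and we know of no better one in the literature. For $k\le d/2$, this bound shows no advantage of $k$-planes over lines.

Our first result is a stronger comparison. Define
\begin{equation}\label{eq:gamma}
r_*:=\frac{2d-k-1}{d-1},\qquad \gamma:=2+\frac{d-k-1}{\min\{r,r_*\}}.
\end{equation}
For $r\ge r_*$, and so for the max-sliced distance, $\gamma=1+\frac{d(d-k)}{2d-k-1}$.

\begin{thm}\label{thm:upper}
Let $2\le k<d$ and $1\le r\le\infty$. There is a constant $C_d$ such that for all distinct $\mu,\nu\in\cP(B_1)$, with $S=S_{k,r}(\mu,\nu)$,
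\[
W_1(\mu,\nu)\le C_d\,S^{1/\gamma}\log^{C_d}(e+1/S).
\]
\end{thm}

Our second result shows that no larger exponent is possible.

\begin{thm}\label{thm:lower}
Let $2\le k<d$ and $1\le r\le\infty$. For all sufficiently small $\varrho>0$, some pair $\mu,\nu\in\cP(B_1)$ satisfies
\[
W_1(\mu,\nu)\ge\varrho,\qquad S_{k,r}(\mu,\nu)\le C_d\,\varrho^{\gamma}\log(1/\varrho).
\]
\end{thm}

At $k=1$, formula \eqref{eq:gamma} agrees with the known results. Hence the supremum of the admissible exponents in \eqref{eq:holder} is $1/\gamma$ for all $d$, $k$, and $r$. For $\MSW_{1,k}$ it equals
\[
\beta_{d,k}=\frac{2d-k-1}{2d-k-1+d(d-k)}.
\]
This exceeds \eqref{eq:old} whenever $2\le k\le d-2$. For instance, $\beta_{4,2}=\frac5{13}$ replaces $\frac13$, and for $k=d/2$ the exponent is asymptotic to $3/d$ instead of $2/d$. For $k=d-1$, Theorem~\ref{thm:lower} shows that the exponent $\frac12$ of \cite{CFMW25} remains optimal when the average is replaced by a maximum.

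Most of the work goes into Theorem~\ref{thm:upper}. As in \cite{CFMW25,Zig26}, one wants to write a test function as a superposition of bounded functions of the projections. With the standard inversion formula, this would call for a sharp bound on a Kakeya-type maximal function over $(d-k)$-planes, of the kind studied in \cite{Bou91}. We neither use nor prove such a bound. Instead we exploit the fact that for $k\ge2$ the superposition is far from unique, and we repeatedly redistribute the part that is too large.

Combined with a multiscale inequality from \cite{Zig26}, the same estimates control $W_p$.

\begin{cor}\label{cor:p}
In the setting of Theorem~\ref{thm:upper}, for every $1\le p<\infty$,
\[
W_p(\mu,\nu)\le C_{d,p}\,S^{1/\max\{p,\gamma\}}\log^{C_d}(e+1/S),
\]
and the exponent of $S$ cannot be increased.
\end{cor}

For $r=\infty$ this also bounds $W_p$ in terms of $\MSW_{p,k}\ge\MSW_{1,k}$, but we do not claim that the resulting exponent is optimal when $p>1$. We also leave open whether the logarithms above are needed.

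\subsection*{Organization}
The construction for Theorem~\ref{thm:lower} is in Section~\ref{sec:lower}. Section~\ref{sec:upper} derives Theorem~\ref{thm:upper} and Corollary~\ref{cor:p} from a domination inequality, which is proved in Section~\ref{sec:dom}.

\subsection*{Notation}
Throughout, $2\le k<d$ and $n:=d-k$. The closed ball of radius $t$ about the origin is $B_t$, and $\cP(B_t)$ is the set of probability measures on it. The constants $C$, and those implicit in $\lesssim$, $\asymp$, and $O(\cdot)$, depend only on $d$ unless stated otherwise. The \emph{spectrum} of a function is the support of its Fourier transform, and $m(D)$ is the Fourier multiplier with symbol $m$. For a signed measure $f$ of mass zero, $\|f\|_\KR$ is the supremum of $\int g\,df$ over $1$-Lipschitz $g$. Thus $W_1(\mu,\nu)=\|\mu-\nu\|_\KR$.

\section{Sharpness of the H\"older exponent $1/\gamma$}\label{sec:lower}
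We superimpose randomly shifted ``pancakes'' with vanishing moments. This scheme is due to Niles-Weed and Shkrob \cite{NWS26}, who built on the single pancake of \cite{CFMW25}. What changes here is the choice of normal directions.

\subsection{Heuristics: pancakes in general position}
This subsection is only motivation. Consider a pancake of thickness $1/\lambda$ and radius $R/\lambda$ that oscillates along its normal. A projection onto a $k$-plane sees it only if the normal is within angle $1/R$ of the plane, which has probability about $R^{-n}$. Among $m\asymp R^n$ pancakes in general position, every $k$-plane should therefore see about one. If the pancakes are disjoint, we expect $W_1\asymp1/\lambda$ and $\MSW_{1,k}\approx1/(\lambda m)$. Disjointness requires $mR^{d-1}\lambda^{-d}\lesssim1$, which leads to $R=\lambda^{d/(2d-k-1)}$ and to the exponent $\beta_{d,k}$.

In \cite{NWS26} the normals form a $1/R$-packing of size about $R^{d-1}$. For $k\ge2$ so many pancakes would waste volume, and we use a sparser random family.

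\subsection{Steps of the construction}
Let $1\le R\le\lambda$. Put $\Lambda:=\lambda^{-1}\operatorname{diag}(1,R,\dots,R)$ and $V:=\det\Lambda=R^{d-1}\lambda^{-d}$. Fix a nonzero real $\Psi\in C_c^\infty(B_1)$. For an orthogonal matrix $O$ and $z\in B_1$, define the pancake $f_{O,z}$ by
\[
f_{O,z}(z+O\Lambda x):=\partial_1^{n+2}\Psi(x).
\]
It has integral zero and is supported in $B_2$. Let $\alpha(O,U)$ be the distance from its normal $Oe_1$ to the row space of $U$.

\begin{lem}\label{lem:pancake}
For every $U\in\St$, we have $\|U_\#f_{O,z}\|_\KR\lesssim\lambda^{-1}V(1+R\,\alpha(O,U))^{-n-1}$.
\end{lem}
\begin{proof}
Let $g$ be smooth and $1$-Lipschitz on $\R^k$, and set $\tilde g(x)=g(U(z+O\Lambda x))$. Then $|\partial_1\tilde g|\le1/\lambda$ and
\[
\int g\,d(U_\#f_{O,z})=-V\int\partial_1^{n+1}\Psi\;\partial_1\tilde g=O(V/\lambda).
\]
If $\alpha=\alpha(O,U)>0$, the kernel of $UO$ contains a unit vector $(\alpha,e')$. The function $\tilde g$ is constant along $(\alpha,e'/R)$, so $\partial_1$ acts on $\tilde g$ and its derivatives as $-(R\alpha)^{-1}e'\cdot\nabla'$, where $\nabla'=(\partial_2,\dots,\partial_d)$. After integration by parts, the integral equals $\pm V(R\alpha)^{-n-1}\int(e'\cdot\nabla')^{n+1}\Psi\;\partial_1\tilde g$, which gives the claimed decay.
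\end{proof}

\begin{lem}[Choice of directions]\label{lem:directions}
If $1\le m\le R^n$, there are $O_1,\dots,O_m$ such that $Z(U):=\sum_i(1+R\,\alpha(O_i,U))^{-n-1}$ satisfies $\|Z\|_{L^r(\sigma_{d,k})}\lesssim(mR^{-n})^{1/r}\log(2R)$.
\end{lem}
\begin{proof}
If either $O$ or $U$ is uniformly distributed, then $\mathbb P(\alpha(O,U)\le t)\lesssim t^n$, so each summand has mean $O(R^{-n})$. Hence $\|Z\|_{L^1}\lesssim mR^{-n}$ for any choice of the $O_i$. Choose them independently and uniformly. The summands lie in $[0,1]$, so $\mathbb E\,e^{Z(U)}\le(1+CR^{-n})^m\lesssim1$ for each $U$. Summing over a $1/R$-net of $\St$ of size $O(R^{kd})$, we find a choice for which $Z\lesssim\log(2R)$ on the net. Moving $U$ by $1/R$ changes $Z$ by a bounded factor, so $\|Z\|_{L^\infty}\lesssim\log(2R)$. H\"older's inequality completes the proof.
\end{proof}

\begin{lem}[Choice of shifts]\label{lem:shifts}
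There is $c_0\in(0,1)$, depending only on $d$, with the following property. If $m=\lfloor c_0/V\rfloor\ge1$, then for any $O_1,\dots,O_m$ there are $z_i\in B_1$ such that $f:=\sum_if_{O_i,z_i}$ satisfies $\|f\|_1\asymp1$ and $\|f\|_\KR\gtrsim1/\lambda$.
\end{lem}
\begin{proof}
Take the $z_i$ independent and uniform in $B_1$, and let $P_i=z_i+O_i\Lambda B_1$. Then $\mathbb E|P_i\cap P_j|\lesssim V^2$ for $i\ne j$, while
\[
|f|\ge\sum_i|f_{O_i,z_i}|-C\sum_{i\ne j}\one_{P_i\cap P_j}.
\]
Thus some choice has $\|f\|_1\ge mV\|\partial_1^{n+2}\Psi\|_1-C(mV)^2$, which is $\gtrsim1$ once $c_0$ is fixed small enough. The triangle inequality gives $\|f\|_1\lesssim1$ and $\|\nabla f\|_1\lesssim\lambda$. Comparing $f$ with its mollification at scale $t$ gives $\|f\|_1\le t\|\nabla f\|_1+Ct^{-1}\|f\|_\KR$. Now take $t$ to be a small multiple of $1/\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
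Let $\lambda$ be large. If $r\ge r_*$, take $R=\lambda^{d/(d+n-1)}$, so that $1/V=R^n$. If $r<r_*$, take $R=\lambda$, so that $1/V=\lambda\le R^n$. In both cases the three lemmas apply with $m=\lfloor c_0/V\rfloor$, and they give
\[
\big\|U\mapsto\|U_\#f\|_\KR\big\|_{L^r}\lesssim\lambda^{-1}V(VR^n)^{-1/r}\log\lambda=\lambda^{-\gamma}\log\lambda.
\]
The positive and negative parts of $f$ have equal mass, of order one. Normalize them and contract $B_2$ to $B_1$. The resulting $\mu,\nu$ satisfy $W_1\gtrsim1/\lambda$ and $S_{k,r}\lesssim\lambda^{-\gamma}\log\lambda$. It remains to let $\lambda$ be a small multiple of $1/\varrho$. \qed

\section{The comparison bound}\label{sec:upper}
From now on, $\lambda\ge\lambda_0$ is a power of two, where $\lambda_0$ is a large constant.

\subsection{The cone of rank-one matrices}
We record all projections of a measure in a single function on the space of $k\times(n+1)$ matrices
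\[
Y=(y,A)=\begin{pmatrix}y_1&a^\top\\y'&M\end{pmatrix},\qquad y\in\R^k,\quad A\in\R^{k\times n},\quad M\in\R^{(k-1)\times n}.
\]
We identify this space with $\R^N$, where $N:=k(n+1)=d+\ell$ and $\ell:=(k-1)n$. We also regard $Y$ as the function
\[
Y(u,v):=y_1+u\cdot y'+a\cdot v+u^\top Mv,\qquad(u,v)\in\R^{k-1}\times\R^n.
\]
A frequency $\Xi$ with positive upper left entry has coordinates $(s,u,v,\Theta)$ defined by
\[
\Xi=\begin{pmatrix}s&sv^\top\\su&s\,uv^\top+\Theta\end{pmatrix},\qquad\text{so that}\qquad\langle\Xi,Y\rangle=sY(u,v)+\langle\Theta,M\rangle.
\]
It has rank one exactly when $\Theta=0$. Let
\[
\cN^b_\lambda:=\{\Xi:\ 1/b\le s\le b,\ |u|\le b,\ |v|\le b,\ |\Theta|\le b/\lambda\}.
\]
We fix $b\ge d$ sufficiently large, depending only on $d$.

A \emph{cap} $\tau$ consists of a center $(u_\tau,v_\tau)$ with $|u_\tau|,|v_\tau|\le3b$ and a \emph{shape} $\rho=(\rho_1,\rho_2)\in\{1,\frac12,\frac14,\dots\}^2$ such that $L_\tau:=\lambda\rho_1\rho_2\ge1$. There are $O(\log^2\lambda)$ shapes. Define a linear map $R_\tau$ of $\R^N$ by
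\[
(R_\tau Y)(u,v):=Y(u_\tau+\rho_1u,\ v_\tau+\rho_2v).
\]
To \emph{rescale by $\tau$} is to replace a function $H$ by $H\circ R_\tau^{-1}$. This acts on frequencies by
\[
(s,u,v,\Theta)\mapsto\Big(s,\frac{u-u_\tau}{\rho_1},\frac{v-v_\tau}{\rho_2},\frac{\Theta}{\rho_1\rho_2}\Big),
\]
so it turns the bound $|\Theta|\lesssim1/\lambda$ into $|\Theta|\lesssim1/L_\tau$. The \emph{envelope} of $\tau$ is the parallelepiped $\Omega_\tau:=R_\tau^{-1}([-L_\tau,L_\tau]^N)$; these sets are modeled on the wave envelopes of Guth, Wang, and Zhang \cite{GWZ20}. With $w(Y):=\prod_{i,j}(1+Y_{ij}^2)^{-N}$, set
\[
w_\tau(Y):=\frac{w(R_\tau Y/L_\tau)}{|\Omega_\tau|},\qquad\cM_\tau G:=\big(L_\tau\,w_\tau*|G|^2\big)^{1/2},\qquad\cM G:=\sup_\tau\cM_\tau G.
\]
We call $G_\tau\in L^2$ a \emph{localization} of $G$ to $\tau$ if $\widehat{G_\tau}=\widehat G$ on
\[
\cN(\tau):=\{\Xi\in\cN_\lambda^{2b}:\ |u-u_\tau|\le5b\rho_1,\ |v-v_\tau|\le5b\rho_2\}.
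\]
The next inequality is the main tool. Its proof is postponed to Section~\ref{sec:dom}.

\begin{prop}\label{prop:dom}
Let $F,G\in L^2(\R^N)$, and suppose that $F$ has spectrum in $\cN^b_\lambda$. For any choice of localizations $G_\tau$ of $G$,
\[
|\langle G,F\rangle|\lesssim(\log\lambda)^C\int|F|\,\sup_\tau\cM_\tau G_\tau.
\]
\end{prop}

We also need a standard form of local orthogonality. Fix a Schwartz function $\omega$ on $\R^N$ with spectrum in the unit ball and $|\omega|\ge1$ on $[-1,1]^N$.

\begin{lem}\label{lem:orth}
Let $H_j\in L^2(\R^N)$ be finitely many functions such that the $1/h$-neighborhoods of their spectra have bounded overlap. If $|H_j(Y)|\le c_j(1+|Y-Y_0|/h)^{2d}$ for all $Y$, then
\[
\int_{Y_0+[-h,h]^N}\Big|\sum_jH_j\Big|^2\lesssim h^N\sum_jc_j^2.
\]
\end{lem}
\begin{proof}
Apply Plancherel's theorem to $\sum_j\omega((Y-Y_0)/h)H_j(Y)$, whose terms have boundedly overlapping spectra.
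\end{proof}

\subsection{A bound at a single frequency}

\begin{prop}\label{prop:single}
Let $\phi$ be a Schwartz function on $\R^d$ with spectrum in $\{\lambda/2\le|\zeta|\le2\lambda\}$ and $\|\phi\|_2,\|\phi\|_\infty\le1$. For $\mu,\nu\in\cP(B_1)$,
\[
\Big|\int\phi\,d(\mu-\nu)\Big|\lesssim\lambda^\gamma(\log\lambda)^C\,S_{k,r}(\mu,\nu).
\]
\end{prop}
\begin{proof}
Write points of $\R^d$ as $(x,v)\in\R^k\times\R^n$ and frequencies as $\zeta=(\xi,\eta)$, with $\xi=(\xi_1,\xi')$. By a smooth partition of unity in frequency and the rotation invariance of $S_{k,r}$, we may assume that $\xi_1\ge\lambda/4$ on the spectrum of $\phi$. Let $q=\min\{r,r_*\}$, and write $\|\cdot\|_{L^t_A}$ for the $L^t$ norm with respect to $\lambda^{-kn}dA$.

\emph{Step 1: encoding the projections.}
Fix a Schwartz function $\chi>0$ on $\R^{k\times n}$ with spectrum in the unit ball, for example a Gaussian convolved with the square of a real band-limited function. Fix $\psi$ on $\R^k$ such that $\widehat\psi$ is smooth, equals one on $\{\xi_1\ge\frac14,|\xi|\le2\}$, and is supported in $\{\xi_1\ge\frac18,|\xi|\le3\}$. Define
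\[
F(y,A):=\chi(A/\lambda)\int\psi(y+Av-\lambda x)\,d(\mu-\nu)(x,v).
\]
The character $e^{i\xi\cdot(y+Av)}$ has frequency coordinates $(\xi_1,\xi'/\xi_1,v,0)$. Multiplication by $\chi(A/\lambda)$ preserves $s$ and $u$, and moves $v$ and $\Theta$ by $O(1/\lambda)$. Hence $F\in L^2$ has spectrum in $\cN_\lambda^b\cap\{|v|\le3/2\}$.

Factor $(I_k,-A/\lambda)=BU$ with $U\in\St$ and $\|B\|\le1+|A|/\lambda$. Convolution with $\psi$ maps functions bounded by one to $O(1)$-Lipschitz functions, so duality gives
\[
\|F(\cdot,A)\|_1\lesssim\lambda\,\chi(A/\lambda)(1+|A|/\lambda)\,W_1(U_\#\mu,U_\#\nu).
\]
The last factor depends only on the row space of $U$. In the chart that sends $A$ to the row space of $(I_k,-A)$, the invariant measure on the Grassmannian has density proportional to $\det(I_k+AA^\top)^{-d/2}$. Since $\chi$ decays rapidly, it follows that
\begin{equation}\label{eq:F}
\big\|\,\|F(\cdot,A)\|_1\big\|_{L^q_A}\lesssim\lambda S_{k,q}\le\lambda S_{k,r}.
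\end{equation}

\emph{Step 2: inversion.}
For a function $g(x,v)$ whose spectrum in $x$ lies in $\{\xi_1\ge\lambda/4,|\xi|\le2\lambda\}$, put
\[
Xg(y,A):=\chi(A/\lambda)\int g\big((y+Av)/\lambda,\,v\big)\,dv.
\]
Fix $M$, bound $\chi$ by its supremum over $a$, and apply Plancherel's theorem first in $y$ and then in $a$. Integrating the result in $M$ gives
\begin{equation}\label{eq:X}
\|Xg\|_2^2\lesssim\lambda^{\ell+k}\|g\|_2^2=\lambda^{kn}\lambda^{k-n}\|g\|_2^2.
\end{equation}
Next, $\widehat\psi=1$ on the spectrum of $Xg(\cdot,A)$. For Schwartz $g$, we therefore have
\begin{align*}
\langle Xg,F\rangle&=\lambda^{kn}\iiint\chi(A)^2g(x+At,v+t)\,dA\,dt\,d(\mu-\nu)(x,v)\\
&=\lambda^{kn}\int\mathfrak b(D)g\,d(\mu-\nu),
\end{align*}
where, writing $\chi(A)=\chi(a,M)$,
\[
\mathfrak b(\xi,\eta):=(2\pi)^n\xi_1^{-n}\int\chi\big(-(\eta+M^\top\xi')/\xi_1,\,M\big)^2\,dM.
\]
On $\{\xi_1>0\}$ this symbol is smooth, positive, and homogeneous of degree $-n$. Thus $\varphi:=\mathfrak b(D/\lambda)^{-1}\phi$ satisfies $\|\varphi\|_2,\|\varphi\|_\infty\lesssim1$ and $\mathfrak b(D)\varphi=\lambda^{-n}\phi$. Let $G:=X(\varphi\,\one_{v\in[-2,2)^n})$. On the spectrum of $X\varphi-G$ we have $|v|\ge2-O(1/\lambda)$, so this difference is orthogonal to $F$. Consequently,
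\begin{equation}\label{eq:inv}
\int\phi\,d(\mu-\nu)=\lambda^{n-kn}\langle G,F\rangle.
\end{equation}

\emph{Step 3: localizations.}
Fix a shape $\rho$ and let $L=\lambda\rho_1\rho_2$. Take a partition of unity $(\vartheta_I)$ on $\R^{k-1}$ consisting of translates of one bump at scale $\rho_1$, centered at the points $u_I\in\rho_1\Z^{k-1}$. Let $\varphi_I$ be obtained from $\varphi$ by the multiplier $\widehat\psi(\xi/\lambda)\vartheta_I(\xi'/\xi_1)$. The linear substitution $\xi=\lambda(s,su_I+\rho_1\xi'')$ turns these symbols into uniformly smooth functions with uniformly bounded supports. Hence $\|\varphi_I\|_\infty\lesssim1$. Also $\sum_I\|\varphi_I\|_2^2\lesssim1$.

For a cube $J\subset\R^n$, set $G_{IJ}:=X(\varphi_I\one_{v\in J})$. Then $G=\sum_{I,J}G_{IJ}$, where $J$ runs over the dyadic cubes of side $\rho_2$ in $[-2,2)^n$. On the spectrum of $G_{IJ}$ we have $|u-u_I|\lesssim\rho_1$ and $\dist(v,J)\lesssim1/\lambda\le\rho_2$. For a cap $\tau$ of shape $\rho$, let $G_\tau$ be the sum of the $O(1)$ functions $G_{IJ}$ whose spectra meet $\cN(\tau)$. This is a localization of $G$.

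Let $\tau_{IJ}$ be the cap of shape $\rho$ whose center is formed by $u_I$ and the center of $J$. For each term of $G_\tau$, the map $R_\tau R_{\tau_{IJ}}^{-1}$ translates the argument $(u,v)$ by $O(1)$, so it and its inverse are bounded. Therefore
\[
w_\tau(Y)\lesssim w_{IJ}(Y):=|\Omega_{\tau_{IJ}}|^{-1}\big(1+|R_{\tau_{IJ}}Y|/L\big)^{-2N},
\]
and
\[
\cM_\tau G_\tau(y,A)\lesssim H_\rho(A):=\sup_{\tilde y\in\R^k}\max_{I,J}\big(L\,w_{IJ}*|G_{IJ}|^2\big)^{1/2}(\tilde y,A).
\]

\emph{Step 4: two bounds on $H_\rho$.}
We claim that
\begin{equation}\label{eq:H}
\|H_\rho\|_{L^\infty_A}\lesssim\rho_2^n,\qquad\|H_\rho\|_{L^2_A}^2\lesssim\rho_2^{1-k}\lambda^{1-n}.
\end{equation}
For the first, split $J$ into $L^n$ cubes $J'$ of side $\rho_2/L\ge1/\lambda$. Then $|G_{IJ'}|\lesssim(\rho_2/L)^n$. After rescaling by $\tau_{IJ}$, the $v$-coordinates of the spectra of these functions lie within $O(1/L)$ of disjoint cubes of side $1/L$. By Lemma~\ref{lem:orth}, the mean of $|G_{IJ}|^2$ over any translate of $\Omega_{\tau_{IJ}}$ is $O(L^{-n}\rho_2^{2n})$. Hence $H_\rho^2\lesssim L^{1-n}\rho_2^{2n}\le\rho_2^{2n}$.

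For the second, note that $R_\tau(y,A)=(P(y+Av_\tau),\rho_2PA)$ for a $k\times k$ matrix $P$ of determinant $\rho_1^{k-1}$. A change of variables gives
\[
\int\sup_yw_{IJ}(y,A)\,dA\lesssim\rho_1^{k-1}L^{-k}=L^{-1}(\lambda\rho_2)^{1-k}.
\]
Replacing the maximum by a sum, we get $\int H_\rho^2\,dA\lesssim(\lambda\rho_2)^{1-k}\sum_{I,J}\|G_{IJ}\|_2^2$. Now \eqref{eq:X} proves the claim.

The conjugate exponent of $q$ satisfies $q'\ge r_*'=2+\frac{k-1}n$. Interpolating in \eqref{eq:H} therefore produces a nonnegative power of $\rho_2$, and so $\|H_\rho\|_{L^{q'}_A}\lesssim\lambda^{(1-n)/q'}$. We combine this with \eqref{eq:inv}, Proposition~\ref{prop:dom}, H\"older's inequality, and \eqref{eq:F}, and sum over the shapes:
\[
\Big|\int\phi\,d(\mu-\nu)\Big|\lesssim(\log\lambda)^C\lambda^{n+1+(1-n)/q'}S_{k,r}=(\log\lambda)^C\lambda^{2+(n-1)/q}S_{k,r}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:upper} and Corollary~\ref{cor:p}}
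Low frequencies are handled directly. Since $|(\widehat\mu-\widehat\nu)(tU^\top e_1)|\le tW_1(U_\#\mu,U_\#\nu)$ for $t>0$, and $U^\top e_1$ is uniform on the sphere, every Schwartz $\phi$ with spectrum in $B_{2\lambda_0}$ satisfies
\begin{equation}\label{eq:low}
\Big|\int\phi\,d(\mu-\nu)\Big|\lesssim\|\phi\|_1\int_{B_{2\lambda_0}}|\widehat\mu-\widehat\nu|\lesssim\|\phi\|_1\,S.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
It suffices to test against $O(1)$-Lipschitz functions $g$ supported in $B_2$. The Littlewood--Paley piece of $g$ at frequency $\lambda$ has $L^2$ and $L^\infty$ norms $O(1/\lambda)$. By \eqref{eq:low} and Proposition~\ref{prop:single},
\[
W_1(\mu,\nu)\lesssim S+\sum_{\lambda\ge\lambda_0\text{ dyadic}}\lambda^{-1}\min\{1,\lambda^\gamma(\log\lambda)^CS\}.
\]
Splitting the sum at $\lambda=S^{-1/\gamma}$ gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:p}]
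Let $\kappa$ be a smooth even probability density on $B_1$, and let $\kappa_h=h^{-d}\kappa(\cdot/h)$. Theorem~1.3 of \cite{Zig26} states that, for $\mu,\nu\in\cP(B_1)$,
\[
W_p(\mu,\nu)^p\le\frac{10^p}2\sum_{j\ge0}2^{-pj}\|(\mu-\nu)*\kappa_{2^{-j}}\|_1.
\]
If $|g|\le\one_{B_2}$ and $h\le1$, the piece of $g*\kappa_h$ at frequency $\lambda$ has $L^2$ and $L^\infty$ norms $O((1+\lambda h)^{-\gamma-1})$. By duality, \eqref{eq:low}, and Proposition~\ref{prop:single},
\[
\|(\mu-\nu)*\kappa_h\|_1\lesssim\min\{1,h^{-\gamma}\log^C(2/h)\,S\}.
\]
Splitting the sum at $2^j=S^{-1/\gamma}$ proves the inequality. The exponent cannot exceed $1/\gamma$, by Theorem~\ref{thm:lower} and $W_p\ge W_1$. The pair $\delta_0$ and $(1-\epsilon)\delta_0+\epsilon\delta_{e_1}$ shows that it cannot exceed $1/p$.
\end{proof}

\section{Domination: proof of Proposition~\ref{prop:dom}}\label{sec:dom}
For $0<\delta\le1$, call a measurable set $E\subset\R^N$ \emph{$\delta$-thin} if
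\[
|E\cap(Y+\Omega_\tau)|\le\delta L_\tau^{-1}|\Omega_\tau|\qquad\text{for all caps $\tau$ and all }Y\in\R^N.
\]
Let $\kappa(E)\le1$ be the supremum of $\|H\|_{L^2(E)}/\|H\|_2$ over nonzero $H$ with spectrum in $\cN_\lambda^{2b}$. We first show that $\kappa(E)$ is small for thin sets. This is similar in spirit to the expansion of pseudorandom sets in Grassmann graphs \cite{KMS23}. We then estimate how projecting onto the cone affects $\cM$, and conclude by an iteration.

\subsection{A bilinear estimate}
The counting in the next proof adapts the method of Wolff \cite{Wol01} and Tao \cite{Tao03}, which Lee \cite{Lee06} and Vargas \cite{Var05} extended to hypersurfaces with curvatures of both signs. Here the wave packets are $\ell$-dimensional plates. We remove a small part of each plate and need no induction on scales.

\begin{lem}\label{lem:bilinear}
Let $L\ge1$ and $0<\delta\le1$, and let $F_1,F_2\in L^2(\R^N)$ have spectra in $\cN_L^{b'}$, where $b'=O(1)$. If $L>1$, assume that $|u_1-u_2|\ge1$ and $|v_1-v_2|\ge1$ whenever $(s_i,u_i,v_i,\Theta_i)$ is a frequency of $F_i$ for $i=1,2$. Suppose that $E$ has density at most $\delta/L$ in every translate of $[-L,L]^N$. Then
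\[
\int_E|F_1F_2|\lesssim\delta^{1/(8N)}\|F_1\|_2\|F_2\|_2.
\]
\end{lem}
\begin{proof}
Put $h=L^{1/2}$ and $K=\delta^{-1/(4N)}$. Multiply $F_1$ and $F_2$ by $\omega(Y/L-2j)$, sum over $j\in\Z^N$ with the Cauchy--Schwarz inequality, and translate. This reduces the lemma to the case
\[
E\subset[-L,L]^N,\qquad|E|\lesssim\delta L^{N-1},
\]
at the cost of enlarging the spectra by $1/L$. Let $C_1$ be a large constant. If $h\le C_1K$, then $|E|\lesssim\delta^{1/2}$, and Bernstein's inequality $\|F_i\|_\infty\lesssim\|F_i\|_2$ finishes the proof. So assume $h>C_1K$. The enlarged spectra then lie in $\cN_L^{O(1)}$ and are separated by $1/2$ in both $u$ and $v$.

\emph{Step 1: plates.}
Tile $(s,u,v)$-space by cubes $\theta$ of side $1/h$, with centers $(s_\theta,u_\theta,v_\theta)$. Split each $F_i$ into pieces $F_\theta$ by sharp frequency cutoffs, and discard the zero pieces. The spectrum of $F_\theta$ lies within $O(1/h)$ of the frequency $\Xi_\theta$ with coordinates $(s_\theta,u_\theta,v_\theta,0)$. Define the jet
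\[
j_\theta Y:=(Y,\nabla_uY,\nabla_vY)(u_\theta,v_\theta)\in\R^d.
\]
The linear map $Y\mapsto(j_\theta Y,M)$ preserves volume and is uniformly bi-Lipschitz. Moreover,
\[
\langle\Xi,Y\rangle=s\,(1,u-u_\theta,v-v_\theta)\cdot j_\theta Y+\big\langle s(u-u_\theta)(v-v_\theta)^\top+\Theta,\,M\big\rangle.
\]
In these coordinates, the spectrum of $F_\theta$ thus lies in a box with $d$ sides $O(1/h)$ and $\ell$ sides $O(1/L)$.

Tile $\R^d$ by cubes of side $h$, and call their preimages under $j_\theta$ the \emph{plates} of $\theta$. Write $F_\theta$ as its convolution with a Schwartz function adapted to the box above. The Cauchy--Schwarz inequality gives $\sum_T\sup_T|F_\theta|^2\lesssim h^{-d}L^{-\ell}\|F_\theta\|_2^2$, where $T$ runs over the plates of $\theta$. Set
\[
c_T:=\sup_{T'}\Big[(1+\dist(T,T')/h)^{-d}\sup_{T'}|F_\theta|\Big]>0,
\]
with $T'$ also running over the plates of $\theta$. Then
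\begin{equation}\label{eq:amp}
|F_\theta(Y)|\lesssim c_T(1+|Y-Y_0|/h)^d\quad\text{for }Y_0\in T,\qquad\Sigma_i\lesssim h^{-N-\ell}\|F_i\|_2^2,
\end{equation}
where $\Sigma_i$ is the sum of $c_T^2$ over all plates of all pieces of $F_i$.

Below, $T_1$ is always a plate of $F_1$, while $T_2$ and $T_3$ are plates of $F_2$. We write $s_i,u_i,v_i,\Xi_i$ for the data of the cube $\theta$ to which $T_i$ belongs. We write $p_i,q_i$ for the $\nabla_u$ and $\nabla_v$ components of the center of the cube $j_\theta T_i$. Let $\cG:=h\Z^N\cap[-2L,2L]^N$, and write $T_1\sim T_2$ if the two plates share a point of $\cG$. Since $\nabla_uY=y'+Mv$ and $\nabla_vY=a+M^\top u$, every $Y\in T_1\cap T_2$ satisfies
\begin{equation}\label{eq:meet}
M(v_2-v_1)=p_2-p_1+O(h),\qquad M^\top(u_2-u_1)=q_2-q_1+O(h).
\end{equation}
By separation, we can assign to $(T_1,T_2)$ a \emph{type} $(i,j)$ such that $|(u_2-u_1)_i|\gtrsim1$ and $|(v_2-v_1)_j|\gtrsim1$. By \eqref{eq:meet}, the entries of $M$ outside row $i$ and column $j$ determine the others up to $O(h)$. A plate contains $O(1)$ points of $\cG$ with any given $M$, and each entry takes $O(h)$ values on $\cG$. Therefore
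\begin{equation}\label{eq:inter}
\#(\cG\cap T_1\cap T_2)\lesssim h^{(k-2)(n-1)}=h^{\ell-d+2}.
\end{equation}

\emph{Step 2: good and bad pairs.}
Fix $T_1$. For $T_2,T_3\sim T_1$, define
\begin{align*}
\Delta(T_2,T_3)&:=L^{-1}\big[(u_2-u_1)\cdot(p_3-p_1)-(q_2-q_1)\cdot(v_3-v_1)\big],\\
\Delta^*(T_2,T_3)&:=\min\{|\Delta(T_2,T_3)|,|\Delta(T_3,T_2)|\}.
\end{align*}
The quantity $\Delta^*(T_2,T_3)$ is an $O(1)$-Lipschitz function of $(u_3,v_3,p_3/L,q_3/L)$, which ranges over a bounded subset of $\R^{2d-2}$. We can thus divide the plates $T_3\sim T_1$ into $O(K^{2d-2})$ classes, on each of which every $\Delta^*(T_2,\cdot)$ varies by at most $1/K$. Let $\mathfrak m(T_1,T_2)$ be the sum of $c_T^2$ over the class of $T_2$. Then
\begin{equation}\label{eq:classes}
\sum_{T_2\sim T_1}\frac{c_{T_2}^2}{\mathfrak m(T_1,T_2)}\lesssim K^{2d-2}.
\end{equation}
Call a pair $T_1\sim T_2$ \emph{good} if some $T_3\sim T_1$ has $\Delta^*(T_2,T_3)\ge2/K$ and $\mathfrak m(T_1,T_3)\ge\mathfrak m(T_1,T_2)$. Otherwise call it \emph{bad}. For a good pair,
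\begin{equation}\label{eq:good}
\mathfrak m(T_1,T_2)\le\sum\big\{c_{T_3}^2:\ T_3\sim T_1,\ \Delta^*(T_2,T_3)\ge1/K\big\}.
\end{equation}
If $(T_1,T_2)$ and $(T_1,T_3)$ are both bad, then $\Delta^*(T_2,T_3)<2/K$, since otherwise a pair with the smaller value of $\mathfrak m$ would be good.

\emph{Step 3: bad pairs occupy little of a plate.}
Call $Y\in\cG\cap T_1$ \emph{exceptional for $T_1$} if $Y\in T_2$ for some bad pair $(T_1,T_2)$. Let $Y\in T_1\cap T_2$ and $\tilde Y\in T_1\cap T_3$ be exceptional through bad pairs of the same type $(i,j)$. By \eqref{eq:meet},
\begin{align*}
L\Delta(T_2,T_3)&=(u_2-u_1)^\top(\tilde M-M)(v_3-v_1)+O(h),\\
L\Delta(T_3,T_2)&=(u_3-u_1)^\top(M-\tilde M)(v_2-v_1)+O(h).
\end{align*}
One of the left sides is smaller than $2L/K$ in modulus. So if $M$ and $\tilde M$ differ only in the entry $(i,j)$, they differ by $O(L/K)$. Once the type and the other entries are fixed, this entry therefore takes $O(h/K)$ values. Hence $T_1$ has $O(h^\ell/K)$ exceptional points.

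The cubes $Q_Y:=Y+[-h/2,h/2)^N$ with $Y\in\cG$ cover $E$. On $Q_Y$, write $F_1=F_Y'+F_Y''$, where $F_Y'$ is the sum of the pieces $F_\theta$ such that $Y$ is exceptional for the plate of $\theta$ through $Y$. Lemma~\ref{lem:orth} and \eqref{eq:amp} give
\begin{equation}\label{eq:badpart}
\sum_{Y\in\cG}\|F'_Y\|_{L^2(Q_Y)}^2\lesssim h^N\,\frac{h^\ell}K\,\Sigma_1\lesssim K^{-1}\|F_1\|_2^2.
\end{equation}

\emph{Step 4: counting good pairs.}
Tile frequency space by cubes $\cB$ of side $1/h$. For $Y\in\cG$, let $\cF(Y,\cB)$ be the set of good pairs with $Y\in T_1\cap T_2$ and $\Xi_1+\Xi_2\in\cB$. We claim that
\begin{equation}\label{eq:count}
\sum_{(T_1,T_2)\in\cF(Y,\cB)}\mathfrak m(T_1,T_2)\lesssim K^2\Sigma_2.
\end{equation}
Fix $T_3$, and call a pair in $\cF(Y,\cB)$ \emph{admissible} if $T_3\sim T_1$ and $\Delta^*(T_2,T_3)\ge1/K$, with $\Delta^*$ taken relative to $T_1$. By \eqref{eq:good}, it suffices to show that there are $O(K^2)$ admissible pairs.

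The frequency $\Xi_1+\Xi_2$ has coordinates
\begin{gather*}
\bar s=s_1+s_2,\qquad\bar u=u_1+\frac{s_2}{\bar s}(u_2-u_1),\qquad\bar v=v_1+\frac{s_2}{\bar s}(v_2-v_1),\\
\bar\Theta=\frac{s_1s_2}{\bar s}(u_2-u_1)(v_2-v_1)^\top.
\end{gather*}
The cube $\cB$ determines these up to $O(1/h)$, and $|\bar\Theta|\asymp1$. Because $(\bar u-u_1)(\bar v-v_1)^\top=\frac{s_2}{\bar ss_1}\bar\Theta$, the point $(u_1,v_1)$ determines $s_2/s_1$, and then $s_1,s_2,u_2,v_2$, up to $O(1/h)$. Both plates pass through $Y$, so each $(u_1,v_1)$ accounts for $O(1)$ pairs. Now fix one admissible pair and mark its data with a superscript $0$. Comparing the column and row spaces of $\bar\Theta$ and $\bar\Theta^0$, we see that any other has
\begin{equation}\label{eq:lines}
u_1=u_1^0+t(u_2^0-u_1^0)+O(1/h),\qquad v_1=v_1^0+t'(v_2^0-v_1^0)+O(1/h)
\end{equation}
for some real $t,t'$.

To bound $t$ and $t'$, fix $Y_3\in\cG\cap T_3$ and put $Z:=Y_3-Y$, so that $|Z|\lesssim L$. Given an admissible pair, pick $\tilde Y\in T_1\cap T_3$. The jet of $\tilde Y-Y$ at $(u_1,v_1)$ is $O(h)$, and so is the jet of $Y_3-\tilde Y$ at $(u_3,v_3)$. Both functions are affine in each variable separately. Therefore
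\begin{equation}\label{eq:zero}
Z(u_1,v_3)=O(h),\qquad Z(u_3,v_1)=O(h).
\end{equation}
The affine function $Z(\cdot,v_3)$ has gradient $p_3-p_1-M(v_3-v_1)+O(h)$, and $Z(u_3,\cdot)$ has gradient $q_3-q_1-M^\top(u_3-u_1)+O(h)$. By \eqref{eq:meet},
\begin{align*}
(u_2-u_1)\cdot\nabla Z(\cdot,v_3)&=L\Delta(T_2,T_3)+O(h),\\
(v_2-v_1)\cdot\nabla Z(u_3,\cdot)&=-L\Delta(T_3,T_2)+O(h).
\end{align*}
Since $L/K\ge C_1h$, both slopes have modulus at least $L/(2K)$. Apply this to the marked pair and insert \eqref{eq:lines} into \eqref{eq:zero}. The result is $|t|,|t'|\lesssim hK/L=K/h$. This leaves $O(K)$ values for each of $u_1$ and $v_1$, which proves \eqref{eq:count}.

\emph{Step 5: conclusion.}
The product $F_Y''F_2$ is a sum of terms $F_{\theta_1}F_{\theta_2}$ whose plates through $Y$ form good pairs. Group these terms according to $\cB$ and apply Lemma~\ref{lem:orth}. Then use the Cauchy--Schwarz inequality with \eqref{eq:count}, followed by \eqref{eq:inter}, \eqref{eq:classes}, and \eqref{eq:amp}:
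\begin{align*}
\sum_{Y\in\cG}\|F_Y''F_2\|_{L^2(Q_Y)}^2
&\lesssim h^N\sum_{Y,\cB}\Big(\sum_{\cF(Y,\cB)}c_{T_1}c_{T_2}\Big)^2\\
&\lesssim h^NK^2\Sigma_2\sum_{T_1\sim T_2}\frac{c_{T_1}^2c_{T_2}^2}{\mathfrak m(T_1,T_2)}\,\#(\cG\cap T_1\cap T_2)\\
&\lesssim K^{2d}h^{N+\ell-d+2}\,\Sigma_1\Sigma_2\lesssim K^{2d}L^{1-N}\|F_1\|_2^2\|F_2\|_2^2.
\end{align*}
Together with $|E|\lesssim\delta L^{N-1}$ and \eqref{eq:badpart}, this yields
\[
\int_E|F_1F_2|\lesssim\big(K^d\delta^{1/2}+K^{-1/2}\big)\|F_1\|_2\|F_2\|_2\lesssim\delta^{1/(8N)}\|F_1\|_2\|F_2\|_2.\qedhere
\]
\end{proof}

We pass to a linear estimate by a Whitney decomposition as in \cite{TVV98}, in the two-parameter form used in \cite{Var05,Lee06}.

\begin{lem}\label{lem:thin}
If $E$ is $\delta$-thin, then $\kappa(E)^2\lesssim\delta^{1/(8N)}\log^2\lambda$.
\end{lem}
\begin{proof}
Let $H$ have spectrum in $\cN_\lambda^{2b}$, and consider two of its frequencies. Let $\rho_1$ be the largest dyadic number in $[1/\lambda,1]$ for which the dyadic cubes $I_1\ni u_1$ and $I_2\ni u_2$ of that side have disjoint closures. If there is none, take $\rho_1=1/\lambda$. Define $\rho_2\in[1/(\lambda\rho_1),1]$ and cubes $J_1\ni v_1$, $J_2\ni v_2$ in the same way. This partitions the pairs of frequencies into finitely many product sets, and so
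\[
|H|^2=\sum H_{I_1\times J_1}\overline{H_{I_2\times J_2}},
\]
where the subscripts denote sharp cutoffs in $(u,v)$.

In each term, $\dist(I_1,I_2)\lesssim\rho_1$ and $\dist(J_1,J_2)\lesssim\rho_2$. Unless $\lambda\rho_1\rho_2=1$, these distances are also at least $\rho_1$ and $\rho_2$, respectively. After rescaling by the cap $\tau$ of shape $\rho$ centered at the center of $I_1\times J_1$, Lemma~\ref{lem:bilinear} applies with $L=L_\tau$. It bounds the integral of the term over $E$ by $C\delta^{1/(8N)}\|H_{I_1\times J_1}\|_2\|H_{I_2\times J_2}\|_2$. For a fixed shape, each box occurs in $O(1)$ terms, so these bounds sum to $O(\delta^{1/(8N)}\|H\|_2^2)$. It remains to sum over the shapes.
\end{proof}

\subsection{Projecting onto the cone}
Let $\Pi$ be a multiplier with a smooth symbol $\pi_0(s,u,v)\pi_1(\lambda\Theta)\in[0,1]$ that equals one on $\cN_\lambda^b$ and is supported in $\cN^{2b}_\lambda$. Here $\pi_0,\pi_1$ do not depend on $\lambda$. Write $\tau'\ge\tau$ if the two caps have the same center and $\rho_i'\ge\rho_i$ for $i=1,2$.

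\begin{lem}\label{lem:mult}
For every cap $\tau$ there is a decomposition $\Pi=\sum_{\tau'\ge\tau}\Pi_{\tau,\tau'}$ into multipliers with symbols supported in $\cN(\tau')$ such that, for all measurable $E$ and all $G\in L^2$,
\[
\cM_\tau\big(\Pi_{\tau,\tau'}(\one_EG)\big)\lesssim\kappa(E)\,\cM_{\tau'}G\qquad\text{everywhere}.
\]
\end{lem}
\begin{proof}
Let $\vartheta$ be a smooth bump equal to one on $\{|u|\le1\}$ and supported in $\{|u|\le2\}$. Put $\vartheta_t(u)=\vartheta((u-u_\tau)/t)$ for $t<1$, and $\vartheta_1=1$. The function $\vartheta_{\rho_1}$ and the differences $\vartheta_{\rho_1'}-\vartheta_{\rho_1'/2}$, for dyadic $\rho_1'\in(\rho_1,1]$, form a partition of unity indexed by $\rho_1'\ge\rho_1$. Do the same in $v$. Multiplying the symbol of $\Pi$ by one member of each partition defines $\Pi_{\tau,\tau'}$.

Put $L=L_{\tau'}$ and $t_i=\rho_i/\rho_i'$, so that $L_\tau=t_1t_2L$, and rescale by $\tau'$. The envelope $\Omega_\tau$ becomes the box
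\[
\Omega=\{|y_1|\le t_1t_2L,\ |y_i'|\le t_2L,\ |a_j|\le t_1L,\ |M_{ij}|\le L\}.
\]
The symbol becomes a function $m$ with $|\partial^\alpha m|\lesssim_\alpha L^{|\alpha|}$ and support $\mathcal S\subset\cN_L^{5b}$. On $\mathcal S$ we have $|u|\ge\frac12$ if $t_1<1$, and $|v|\ge\frac12$ if $t_2<1$. Let $\Omega^*$ be the centered box whose half-sides are reciprocal to those of $\Omega$. We claim that
\begin{equation}\label{eq:schur}
|\mathcal S\cap(\Xi_0+\Omega^*)|\lesssim L^{-N}(t_1t_2)^{-1}\qquad\text{for every }\Xi_0.
\end{equation}
On this set, each entry of the lower right block of $\Xi$ is confined to an interval of length $O(1/L)$, and hence so is each product $su_iv_j$. We integrate over the remaining entries $s$, $su_i$, $sv_j$ by Fubini's theorem.
\begin{itemize}
\item If $t_1=t_2=1$, they are all confined to intervals of length $2/L$.
\item If $t_2<t_1=1$, then $s$ ranges over length $2/(t_2L)$ and each $sv_j$ over length $2/L$. Given these, the products determine $su$ up to $O(1/L)$, because $|v|\ge\frac12$. The case $t_1<t_2=1$ is symmetric.
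\item If $t_1,t_2<1$, we may restrict to the part where $|u_i|,|v_j|\gtrsim1$ for a fixed $(i,j)$. The entries $su_i$ and $sv_j$ range over lengths $2/(t_2L)$ and $2/(t_1L)$. Given these, $s=(su_i)(sv_j)/(su_iv_j)$ is determined up to $O(1/L)$. Given $s$ as well, the products in row $i$ and column $j$ determine the other entries up to $O(1/L)$.
\end{itemize}
This proves \eqref{eq:schur}.

Let $H$ have spectrum in $\mathcal S$, and let $\omega_\Omega$ be $\omega$ dilated to $\Omega$, so that its spectrum lies in $\Omega^*$. Applying the Cauchy--Schwarz inequality and \eqref{eq:schur} to the convolution $\widehat{\omega_\Omega}*\widehat H$ gives
\begin{equation}\label{eq:trace}
\frac{L_\tau}{|\Omega|}\int_\Omega|H|^2\le\frac{L_\tau}{|\Omega|}\|\omega_\Omega H\|_2^2\lesssim L^{1-N}\|H\|_2^2.
\end{equation}
To localize the right side, use the polynomial $P(Y)=\prod_{i,j}(1+\mathrm iY_{ij}/L)^N$, for which $|P(Y)|^{-2}=w(Y/L)$. Leibniz's formula gives the finite expansion
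\[
m(D)(\one_EG)=\sum_\alpha\frac{(-\mathrm i)^{|\alpha|}}{\alpha!}\,\partial^\alpha P\cdot(\partial^\alpha m)(D)(\one_EG/P).
\]
On $\Omega$ we have $|\partial^\alpha P|\lesssim L^{-|\alpha|}$. By duality, the operator $(\partial^\alpha m)(D)\one_E$ has norm $O(L^{|\alpha|}\kappa(E))$ on $L^2$, where $\kappa(E)$ refers to the set before rescaling. Apply \eqref{eq:trace} to each term and undo the rescaling. Since $\kappa$ is translation invariant, we obtain the pointwise bound
\[
L_\tau\,\frac{\one_{\Omega_\tau}}{|\Omega_\tau|}*|\Pi_{\tau,\tau'}(\one_EG)|^2\lesssim\kappa(E)^2L_{\tau'}\,w_{\tau'}*|G|^2.
\]

Finally, convolve with $w_\tau$. We have $w_\tau\lesssim w_\tau*\one_{\Omega_\tau}/|\Omega_\tau|$, so it remains to check that $w_\tau*w_{\tau'}\lesssim w_{\tau'}$. The caps are concentric, so both weights are products in the same coordinates. The claim thus reduces to $g_t*g_{t'}\lesssim g_{t'}$ for $t\le t'$, where $g_t(x)=t^{-1}(1+x^2/t^2)^{-N}$ on $\R$. For $|x|\le t'$, bound the convolution by $\|g_t\|_1\|g_{t'}\|_\infty$. For $|x|>t'$, one of its two factors is evaluated at distance at least $|x|/2$ from the origin, where both are $O(g_{t'}(x))$.
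\end{proof}

\subsection{The iteration}
The last step alternates truncation and projection. This device is familiar from dual proofs of Khintchine's inequality; see, for example, \cite{HM07}.

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Let $\Lambda=C_2(\log\lambda)^{24N}$, with $C_2$ a large constant. Define
\[
G^0:=\Pi G,\qquad E_j:=\{|G^j|>\Lambda\,\cM G^j\},\qquad G^{j+1}:=\Pi(\one_{E_j}G^j).
\]
At every point of a translate of $\Omega_\tau$, the function $(\cM G^j)^2$ is at least a constant times $L_\tau$ times the mean of $|G^j|^2$ over that translate. By Chebyshev's inequality, $E_j$ is therefore $O(\Lambda^{-2})$-thin. Lemma~\ref{lem:thin} gives $\kappa(E_j)\lesssim C_2^{-1/(8N)}(\log\lambda)^{-2}$. Each decomposition in Lemma~\ref{lem:mult} has $O(\log^2\lambda)$ terms, so for large $C_2$,
\[
\cM G^{j+1}\le\tfrac12\cM G^j,\qquad\|G^{j+1}\|_2\le\kappa(E_j)\|G^j\|_2\le\tfrac12\|G^j\|_2.
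\]
The operator $\Pi$ is self-adjoint and fixes $F$. Hence $\langle G,F\rangle=\langle G^0,F\rangle$ and $\langle G^j,F\rangle=\langle\one_{E_j^c}G^j,F\rangle+\langle G^{j+1},F\rangle$. Since $G^j\to0$ in $L^2$,
\[
|\langle G,F\rangle|\le\sum_{j\ge0}\Lambda\int|F|\,\cM G^j\le2\Lambda\int|F|\,\cM(\Pi G).
\]
For each cap $\tau$ we have $\Pi G=\sum_{\tau'\ge\tau}\Pi_{\tau,\tau'}G_{\tau'}$, because the symbol of $\Pi_{\tau,\tau'}$ is supported in $\cN(\tau')$. Lemma~\ref{lem:mult} with $E=\R^N$ now gives $\cM(\Pi G)\lesssim(\log\lambda)^2\sup_{\tau'}\cM_{\tau'}G_{\tau'}$, which completes the proof.
\end{proof}

\end{document}
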